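# Modular cut-free calculi beyond the modal tesseract, and the undecidability of EC45

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modular calculi of Lellmann and Pimentel have three restrictions. Multimodal descriptions must be transitive-closed, axiom 4 requires monotonicity, and axiom 5 is available in only seven combinations. Using a richer sequent structure, we remove the first two restrictions and extend the third case to all monotone combinations. We then show that the non-monotone logic with axioms C, 4 and 5 is undecidable. So no extension of these calculi to all combinations can have bounded proof search.

## 1. Introduction

Formulas are built from variables with ⊤, ¬, ∧ and modalities $\Box_i$ ($i\in I$). A *logic* contains the tautologies and is closed under modus ponens, substitution, and the congruence rule $A\leftrightarrow B\,/\,\Box_iA\leftrightarrow\Box_iB$. We consider these axioms:

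| Name | Axiom | Name | Axiom |
|---|---|---|---|
| M | □(p∧q) → □p | D | □p → ¬□¬p |
| C | □p∧□q → □(p∧q) | T | □p → p |
| N | □⊤ | 4 | □p → □□p |
| P | ¬□⊥ | 5 | ¬□p → □¬□p |

E𝒳 is the least monomodal logic containing the axioms 𝒳, and M𝒳 is its extension by M. A *description* $(I,\preceq,F)$ consists of a finite poset and a set $F(i)$ of axioms for each $i$. Its logic has the axioms $F(i)$ for $\Box_i$, and $\Box_jp\to\Box_ip$ for $i\preceq j$.

A *(neighbourhood) frame* is a set $W$ with maps $\Box_i:\mathcal P(W)\to\mathcal P(W)$. The formulas valid in a frame form a logic.

### Previous results

Lellmann and Pimentel [1] prove soundness and cut-free completeness of modular linear nested sequent calculi for:

- **(a)** descriptions whose modalities are normal, with further axioms among D, T, 4, provided that $4\in F(i)$ and $i\preceq j$ imply $4\in F(j)$ (*transitive-closedness*);
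- **(b)** E𝒳 for 𝒳 ⊆ {M,C,N};
- **(c)** M𝒳 for 𝒳 ⊆ {C,N,P,D,T,4}, the *modal tesseract*;
- **(d)** M5, MP5, M45, MP45, MD45, K45 and KD45.

They start from cut-free sequent calculi, many due to Indrzejczak [2]. They point out that their sequent calculus for MD5 is incomplete without cut, and that non-monotone extensions are problematic [3].

Later work gives hypersequent calculi with blocks for (b) extended by T, P, D [4], calculi for multimodal combinations without C, 4 and 5 [7], and display calculi for some monotone logics [8]. There are also labelled calculi for (b) [5]; as I recall, [6] extends these to axiom 4. Labelled calculi are not *internal*, that is, their sequents have no formula interpretation. The normal logics covered below already have cut-free calculi in other formats [9, 10, 11].

Concerning decidability, E4, MC4 and MT4 have the finite model property [12], and satisfiability is in NP for every normal extension of K5 [13].

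### New results

Fix a set $I_m\subseteq I$ of *monotone* indices. An axiom is *guarded* if it has the form

$$\Box_{i_1}p_1\wedge\dots\wedge\Box_{i_n}p_n\to\varphi\qquad(n\ge0),$$

where the $p_k$ are distinct and include all variables of $\varphi$. We also require that, if $i_k\in I_m$, every occurrence of $p_k$ in $\varphi$ lies under an even number of negations and under monotone boxes only. The modal depth of $\varphi$ is unrestricted.

**Theorem 1.** Let $L$ be axiomatised by M for the indices in $I_m$ and by any set of guarded axioms. The calculus of Section 2, which has one structural rule for each axiom, is sound and cut-free complete for $L$. It is internal and has the subformula property.

In particular, this applies to every description with $F(i)\subseteq\{\mathrm{M,C,N,P,D,T},4\}$ in which $\mathrm M\in F(j)$ and $i\preceq j$ imply $\mathrm M\in F(i)$.

The last condition is vacuous if all modalities, or none, are monotone. So Theorem 1 covers (a) without transitive-closedness or normality. It also covers all 128 monomodal axiom sets without 5, including (b), (c), E4 and EC4.

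**Theorem 2.** For each of the 64 sets 𝒳 ⊆ {C,N,P,D,T,4,5} containing 5, the calculus of Section 3 is sound and cut-free complete for M𝒳. It has one rule for each axiom and the subformula property.

The two theorems together cover every logic in (a)–(d), and every monotone monomodal combination of these axioms. I know of no earlier cut-free internal calculus for EC4 or MD5.

**Theorem 3.** From a two-counter machine one can compute a monomodal formula that is a theorem of EC45 if the machine halts, and is refuted in a frame validating C, N, 4 and 5 otherwise. Hence every logic between EC45 and ECN45 is undecidable.

Since they are finitely axiomatised, EC45 and ECN45 therefore lack the finite model property. Moreover, no sound and complete calculus for them with checkable derivations has a computable bound on the size of shortest derivations.

Vardi [14] states NP or PSPACE upper bounds for a family of epistemic logics on neighbourhood frames. As I recall his list of conditions, it includes C, 4 and 5. By Theorem 3, such a bound cannot hold for that combination.

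## 2. Guarded axioms

We take the blocks of [4], allow them to be nested, and add a structural negation as in display calculi. The completeness proof adapts the bi-neighbourhood idea of [5].

### The calculus

*Structures* are given by
$$s::=A\mid\Sigma^*\mid\langle\Sigma\rangle_i,$$
where $A$ is a formula and $\Sigma$ is a finite set of structures. A set $\Sigma$ is read as the conjunction $\iota\Sigma$ of its members, $\Sigma^*$ as $\neg\iota\Sigma$, and $\langle\Sigma\rangle_i$ as $\Box_i\iota\Sigma$. We identify a structure with its singleton.

A sequent $\Gamma\Rightarrow\Delta$ is a pair of finite sets of structures, read as usual. Contexts may contain the principal structures, so contraction is implicit.

The base calculus has the axioms $\Gamma,p\Rightarrow p,\Delta$ and $\Gamma\Rightarrow\top,\Delta$, the usual invertible rules for ¬ and ∧, and the following rules:

$$\frac{\Gamma,\langle A\rangle_i\Rightarrow\Delta}{\Gamma,\Box_iA\Rightarrow\Delta}\qquad
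\frac{\Gamma\Rightarrow\langle A\rangle_i,\Delta}{\Gamma\Rightarrow\Box_iA,\Delta}\qquad
\frac{\{\Gamma\Rightarrow s,\Delta\}_{s\in\Sigma}}{\Gamma,\Sigma^*\Rightarrow\Delta}\qquad
\frac{\Gamma,\Sigma\Rightarrow\Delta}{\Gamma\Rightarrow\Sigma^*,\Delta}$$

$$\frac{\{\Lambda\Rightarrow s\}_{s\in\Sigma}\qquad\{\Sigma\Rightarrow t\}_{t\in\Lambda}}{\Gamma,\langle\Lambda\rangle_i\Rightarrow\langle\Sigma\rangle_i,\Delta}\;(\mathrm E_i)$$

For $i\in I_m$ we add the rule $(\mathrm M_i)$, which is $(\mathrm E_i)$ without its second family of premisses.

For a guarded axiom, let $\varphi[\vec\Sigma]$ be the set of structures obtained from $\varphi$ by reading $p_k$ as $\Sigma_k$, ⊤ as ∅, ∧ as union, ¬ as $^*$, and $\Box_i$ as $\langle\cdot\rangle_i$. The rule for the axiom is

$$\frac{\Gamma,\varphi[\vec\Sigma]\Rightarrow\Delta}{\Gamma,\langle\Sigma_1\rangle_{i_1},\dots,\langle\Sigma_n\rangle_{i_n}\Rightarrow\Delta}.$$

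The structures introduced in the premiss are determined by the principal blocks. Read upwards, the rules for the standard axioms rewrite the antecedent as follows:

| Axiom | Principal blocks | Result |
|---|---|---|
| C | $\langle\Sigma\rangle,\langle\Pi\rangle$ | $\langle\Sigma,\Pi\rangle$ |
| N | none | $\langle\emptyset\rangle$ |
| P | none | $\langle\emptyset^*\rangle^*$ |
| D | $\langle\Sigma\rangle$ | $\langle\Sigma^*\rangle^*$ |
| T | $\langle\Sigma\rangle$ | $\Sigma$ |
| 4 | $\langle\Sigma\rangle$ | $\langle\langle\Sigma\rangle\rangle$ |
| $\Box_jp\to\Box_ip$ | $\langle\Sigma\rangle_j$ | $\langle\Sigma\rangle_i$ |

These axioms are guarded, the last one provided that $j\in I_m$ implies $i\in I_m$. So the statement about descriptions follows from the general statement.

### Proof of Theorem 1

Each rule is sound under the formula interpretation. Every formula occurring in a premiss, at any depth, is a subformula of one occurring in the conclusion. Weakening is admissible by induction on derivations. It remains to prove completeness.

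Call a pair of possibly infinite sets of structures *consistent* if no sequent contained in it is derivable. Let $W$ be the set of maximal consistent pairs $w=(\Gamma_w,\Delta_w)$. By Zorn's lemma, every underivable sequent extends to some $w\in W$.

Each $w$ is *saturated* for all rules other than $(\mathrm E_i)$ and $(\mathrm M_i)$: if it contains the principal structures of an instance, it contains the active structures of some premiss. Otherwise, by maximality and weakening, all premisses would be derivable in one finite context taken from $w$, and $w$ would be inconsistent.

Put
$$\Sigma^+=\{w:\Sigma\subseteq\Gamma_w\},\qquad\Sigma^-=\{w:\Sigma\cap\Delta_w\ne\emptyset\}.$$
Say that $X\subseteq W$ *fits* $\Sigma$ if $\Sigma^+\subseteq X$ and $X\cap\Sigma^-=\emptyset$. Define $w\in\Box_iX$ to mean that some $\langle\Lambda\rangle_i\in\Gamma_w$ satisfies:

- $X$ fits $\Lambda$, if $i\notin I_m$;
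- $\Lambda^+\subseteq X$, if $i\in I_m$.

**Lemma 4.** $W$ fits ∅. If $X$ fits $\Sigma$ and $Y$ fits $\Pi$, then $X\cap Y$ fits $\Sigma\cup\Pi$, $W\setminus X$ fits $\Sigma^*$, and $\Box_iX$ fits $\langle\Sigma\rangle_i$.

*Proof.* The first two claims are immediate. Saturation gives $(\Sigma^*)^+\subseteq\Sigma^-$ and $(\Sigma^*)^-\subseteq\Sigma^+$, which proves the third.

For the last, $\langle\Sigma\rangle_i^+\subseteq\Box_iX$ holds by definition. Suppose that $\langle\Sigma\rangle_i\in\Delta_w$ and that $w\in\Box_iX$, with witness $\langle\Lambda\rangle_i$. The sequent $\langle\Lambda\rangle_i\Rightarrow\langle\Sigma\rangle_i$ is underivable. Apply $(\mathrm M_i)$ to it if $i\in I_m$, and $(\mathrm E_i)$ otherwise. Some premiss is underivable and extends to $u\in W$.

If the premiss is $\Lambda\Rightarrow s$, then $u\in\Lambda^+\cap\Sigma^-$. This is impossible, as $\Lambda^+\subseteq X$ and $X$ fits $\Sigma$. If it is $\Sigma\Rightarrow t$, then $i\notin I_m$ and $u\in\Sigma^+\cap\Lambda^-$. This is impossible, as $X$ fits both $\Sigma$ and $\Lambda$. ∎

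Interpret each variable $p$ by $p^+$, which fits $p$. By saturation, Lemma 4 and induction, the truth set of each formula $A$ fits $A$. Hence the truth set of $\iota\Sigma$ fits $\Sigma$ for every $\Sigma$. It follows that $\Sigma^+$ itself fits $\Sigma$, and that every underivable sequent is false at some world.

It remains to check that the frame validates $L$. Clearly $\Box_i$ is monotone for $i\in I_m$. Take a guarded axiom, arbitrary sets $X_k\subseteq W$, and $w\in\bigcap_k\Box_{i_k}X_k$, with witnesses $\langle\Sigma_k\rangle_{i_k}$. Put $Y_k=\Sigma_k^+\subseteq X_k$ if $i_k\in I_m$, and $Y_k=X_k$ otherwise. Each $Y_k$ fits $\Sigma_k$, so $\varphi(\vec Y)$ fits $\varphi[\vec\Sigma]$ by Lemma 4. By saturation,
$$w\in\varphi[\vec\Sigma]^+\subseteq\varphi(\vec Y)\subseteq\varphi(\vec X).$$
The last inclusion uses the condition on the $p_k$ with $i_k\in I_m$.

Thus a sequent is derivable exactly when its interpretation belongs to $L$. In particular, cut is admissible. ∎

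## 3. Axiom 5 over a monotone base

### The calculus

In this section formulas are in negation normal form, $\bar A$ is the negation of $A$, and sequents are one-sided. A *component* is a finite set of formulas and *brackets* $[\Lambda]$, where $\Lambda$ is again a component. Its interpretation $\iota$ is the disjunction of its members, with $\iota[\Lambda]=\Box\iota\Lambda$.

A sequent is a list $S_1/\!/\cdots/\!/S_n$ of components. Rules act at the end of the list, and we omit the unchanged prefix. There are axioms $S,p,\bar p$ and $S,\top$, the usual rules for ∧ and ∨, and the rules (□) and (◇) below. Each remaining rule is present exactly when its axiom belongs to 𝒳.

| Rule | Conclusion | Premiss |
|---|---|---|
| (□) | $S,\Box A$ | $S,[A]$ |
| (◇) | $S,\Diamond A,[\Lambda]$ | $S/\!/\Lambda,A$ |
| (C) | $S/\!/\Lambda$ | $S,[\Lambda]$ |
| (N) | $S,[\Lambda]$ | $S/\!/\Lambda$ |
| (P) | $S$ | $S,[\emptyset]$ |
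| (D) | $S,\Diamond A$ | $S,[A]$ |
| (T) | $S,\Lambda$ | $S,[\Lambda]$ |
| (4) | $S,\Diamond A,[\Lambda]$ | $S/\!/\Lambda,\Diamond A$ |
| (5) | $S,\beta,[\Lambda]$ | $S/\!/\Lambda,\beta$ |

In (5), $\beta$ is a formula $\Box A$ or a bracket. Displayed items may coincide and may also belong to $S$.

These are the rules of [1, §4], with a bracket in place of the "unfinished" nesting. The change is that several unfinished nestings may be stored in a component, and (5) may move one of them. No rule acts inside a bracket.

### Soundness

Suppose C ∉ 𝒳, and interpret a list by its last component. By monotonicity, if $\iota\Lambda\vee x$ is a theorem, so is $\Box\iota\Lambda\vee\Diamond x$. This proves (◇) sound. It also proves (4) and (5) sound, since the corresponding axiom gives $\Diamond x\to x$ for the item $x$ that is moved. The other rules are immediate.

Suppose C ∈ 𝒳. From $\Box A\vee\Box\neg\Box A$ and M we get N, so the logic is normal. Put $\iota(S/\!/H)=\iota S\vee\Box\iota H$. In each rule without prefix, the conjunction of the premisses provably implies the conclusion; here we use $\Box(B\vee x)\to\Box B\vee\Diamond x$. By normality this remains true under a prefix.

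### Completeness

Call a component *open* if it is underivable as a one-component list. Weakening of the first component is admissible, and a prefix can be added throughout a derivation. So subsets of open components are open, and for open $S$ with $[\Lambda]\in S$ we have:

- **Jump.** If $\Diamond A\in S$, then $\Lambda,A$ is open. If $[\Lambda']\in S$, then $\Lambda,[\Lambda']$ is open.
- **Push** (if C ∈ 𝒳). The component $S,[\Lambda,x]$ is open if $x$ is a bracket in $S$, or $\Diamond x\in S$, or 4 ∈ 𝒳 and $x$ is a ◇-formula in $S$.

Let $A_0$ be underivable, and let Φ be its set of subformulas. Every open component over Φ extends to an open *saturated* one over Φ. This means that it contains both disjuncts of each of its disjunctions, a conjunct of each of its conjunctions, and $[B]$ for each of its formulas $\Box B$.

In Cases 1 and 2 we build a Kripke model for M𝒳 whose worlds carry sets of formulas. We make $p$ true at a world iff it carries $\bar p$. The properties established there show, by induction, that every formula is false at each world carrying it.

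#### Case 1: T ∈ 𝒳

The *nodes* of a component $U$ are its set of top-level formulas and, recursively, the nodes of every $\Lambda$ with $[\Lambda]\in U$.

*If $U$ is open and $\Lambda$ is a node of $U$, then $\Lambda,[U]$ is open.* Indeed, $U,[U]$ is open by (T), and we can jump down to $\Lambda$ while carrying $[U]$.

Let $\mathcal N(U)$ be the set of subsets of nodes of $U$. Choose an open $U$ over Φ with $\{A_0\}\in\mathcal N(U)$ and $\mathcal N(U)$ maximal. Then every $\Lambda\subseteq\Phi$ for which $\Lambda,[U]$ is open belongs to $\mathcal N(U)$.

Take the maximal members of $\mathcal N(U)$ as worlds, with the universal relation. Let $\Lambda$ be a world.

- Saturating $\Lambda,[U]$ adds no top-level formula, by maximality.
- If $\Box B\in\Lambda$, then $B,[U]$ is open by Jump. So $B$ belongs to a world.
- Let $\Diamond A\in\Lambda$ and let $\Lambda'$ be a world. The component $U'=\Lambda',[U]$ is open and has $\Lambda$ as a node, so $\Lambda,[U']$ is open. By Jump, $A,\Lambda',[U]$ is open. Hence $A\in\Lambda'$.

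So $A_0$ is refuted on a universal frame, which validates all the axioms.

#### Case 2: C ∈ 𝒳 and T ∉ 𝒳

Take an open saturated $S_0\ni A_0$. Let $\Theta_0$ consist of all $A$ with $\Diamond A\in S_0$ and, if 4 ∈ 𝒳, also of these formulas $\Diamond A$. Put
$$\mathcal S_0=\{\Theta_0\cup\{B\}:\Box B\in S_0\}.$$
Add $\Theta_0$ to $\mathcal S_0$ if $\Theta_0\neq\emptyset$ and 𝒳 contains P or D. By Push, preceded by (P) or (D) for the added set, $\{[\Lambda]:\Lambda\in\mathcal S_0\}$ is open.

If $\mathcal S_0=\emptyset$, the single world $S_0$ suffices. Make it reflexive if 𝒳 contains P or D, and irreflexive otherwise.

If $\mathcal S_0\ne\emptyset$, choose a maximal $\mathcal S$ with $\mathcal S_0\subseteq\mathcal S\subseteq\mathcal P(\Phi)$ such that $\{[\Lambda]:\Lambda\in\mathcal S\}$ is open. Then choose a maximal $\Theta\subseteq\Phi$ such that
$$\mathcal B=\{[\Lambda],[\Lambda\cup\Theta]:\Lambda\in\mathcal S\}$$
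is open. For $\Lambda\in\mathcal S$, Push and Jump show that $\Lambda\cup\Theta\cup\mathcal B$ is open. Saturate it to $S_\Lambda$.

If $\Box B\in S_\Lambda$, then $\{B\}\in\mathcal S$ by maximality of $\mathcal S$. If $\Diamond A\in S_\Lambda$, then $A\in\Theta$ by Push and maximality of $\Theta$.

Let the worlds $S_\Lambda$ form a cluster, and add a separate root $S_0$. If 4 ∉ 𝒳, the root sees the $S_\Lambda$ with $\Lambda\in\mathcal S_0$. If 4 ∈ 𝒳, it sees the whole cluster. In that case each $\Diamond A\in S_0$ belongs to some $S_\Lambda$, so $A\in\Theta$, as required. The frame is serial and Euclidean, and it is transitive if 4 ∈ 𝒳.

#### Case 3: D ∈ 𝒳 and C, T, 4 ∉ 𝒳

The logic is MD5. Let G be the one-sided propositional calculus on sets of formulas, extended by

$$\frac{B,B'}{\Gamma,\Diamond B,\heartsuit B'}\;(j_1)\qquad\qquad\frac{B,\Box B'}{\Gamma,\heartsuit B,\heartsuit'B'}\;(j_2)$$

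where $\heartsuit,\heartsuit'\in\{\Box,\Diamond\}$ and the principal formulas may coincide.

By induction, every sequent derivable in G is derivable in our calculus, even after some of its members $\Box B$ are replaced by $[B]$. For $(j_1)$, create $[B']$ by (□) or (D) and apply (◇). For $(j_2)$, create $[B]$ and $[B']$ and apply (5).

G derives $A,\bar A$ and all instances of D and 5, and it has the monotonicity rule. So it suffices to show that cut is admissible in G. Weakening is height-preserving admissible. Also:

(†) If $\Gamma,\Box B$ is derivable, so is $\Gamma,\Diamond B$.

This holds because every rule that introduces $\Box B$ can introduce $\Diamond B$ instead.

We use induction on the cut formula. The propositional cases are standard. The modal case follows from the next claim and weakening.

**Claim.** Suppose cut on $A$ is admissible. If $\Gamma,\Box A$ and $\Delta,\Diamond\bar A,\Box\bar A$ are derivable, then so is $\Gamma,\Delta$. The same holds with $A$ and $\bar A$ interchanged.

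*Proof.* We prove both statements by induction on the sum of the two heights. If either derivation ends in an axiom, a propositional rule, or a modal rule with no cut formula principal, the step is routine. So suppose both end in modal rules with a cut formula principal.

Put $\Gamma^\circ=\{\Box B\}$ if the first rule has a principal formula $\heartsuit B$ other than the cut formula, and $\Gamma^\circ=\emptyset$ otherwise. Define $\Delta^\circ=\{\Box B'\}$ or ∅ likewise for the second rule. Up to weakening, the possible premisses are:

- on the left, $\{\Box A,B\}$, $\{A,\Box A\}$, $\{A,\Box B\}$ or $\{A,B\}$, the last only if $\Diamond B\in\Gamma$;
- on the right, $\{\Box\bar A,B'\}$, $\{\bar A,\Box\bar A\}$, $\{\bar A,\Box B'\}$ or $\{\bar A,B'\}$.

One modal rule applied to the left premiss gives $\Diamond A,\Gamma^\circ$. One applied to the right premiss gives $\Diamond\bar A,\Delta^\circ$. These derivations are no higher than the original ones. So the induction hypothesis lets us replace the displayed $\Box A$ in the left premiss by $\Delta^\circ$, and the displayed $\Box\bar A$ in the right premiss by $\Gamma^\circ$.

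By $(j_2)$ and weakening, $\Gamma,\Delta$ follows from any sequent consisting of one of $B,B'$ and at most one member of $\Gamma^\circ\cup\Delta^\circ$. This settles the first alternative on either side.

In the remaining cases we have derived $A,Z$ and $\bar A,Z'$, where
$$Z\in\{\Delta^\circ,\{\Box B\},\{B\}\},\qquad Z'\in\{\Gamma^\circ,\{\Box B'\},\{B'\}\}.$$
Cut on $A$ gives $Z,Z'$. If $Z=\{B\}$ and $Z'=\{B'\}$, apply $(j_1)$. If exactly one of these two alternatives occurs, use the preceding paragraph. Otherwise $Z\cup Z'\subseteq\Gamma^\circ\cup\Delta^\circ$, and (†) and weakening finish the proof. ∎

#### Case 4: the remaining sets

The logic is M5, MP5, M45, MP45 or MD45. By [1, §4], which builds on [2], it has a complete cut-free sequent calculus. In one-sided form, written premiss/conclusion, the modal rules are:

- $A,B\,/\,\Diamond A,\Box B$ and $A,\Box B\,/\,\Box A,\Box B$;
- with P: $A\,/\,\Diamond A$;
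- with 4: $\Diamond A,B\,/\,\Diamond A,\Box B$;
- for MD45, also $A,B\,/\,\Diamond A,\Diamond B$ and $A,\heartsuit B\,/\,\Diamond A,\heartsuit B$.

Read upwards, each is simulated by one of (□), (P), (D), followed by one of (◇), (4), (5). This proves Theorem 2. ∎

## 4. EC45 is undecidable

A counter value will be represented by a boxed formula. By 4 and 5, every true formula $\Box A$ or $\neg\Box A$ can itself be boxed. Suppose a world satisfies $\Box(B\vee s)\wedge\neg\Box B$. By C, any finitely many such true formulas that follow from $B$ must hold together at some $s$-world. We choose $B$ so that this passes on the new counter values without forcing the old ones to be passed on.

### 4.1 Machines

We use nondeterministic machines with three counters ranging over ℤ, all initially 0. A transition is a triple $\delta=(q,op,q')$, where $op$ is $\mathrm{inc}_c$, $\mathrm{dec}_c$ or $\mathrm{zero}_c$. The first two are always enabled. The last is enabled iff counter $c$ is 0.

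Halting from $(0,0)$ is undecidable for deterministic two-counter machines [15]. Given such a machine, replace each instruction "if counter $c$ is 0 go to $l$, else decrement it and go to $l'$" by a choice between $\mathrm{zero}_c$, leading to $l$, and
$$(\mathrm{dec}_c\,\mathrm{inc}_3)^+\ \mathrm{zero}_c\ (\mathrm{dec}_3\,\mathrm{inc}_c)^*\ \mathrm{zero}_3\ \mathrm{dec}_c,$$
leading to $l'$. When entered with counter 3 at 0, the second branch can be completed iff counter $c$ is positive. A completed pass decrements $c$, restores counter 3, and never makes a counter negative.

So if the original machine halts, a final state is reachable by a run in $\mathbb N^3$. Otherwise no final state is reachable, even over $\mathbb Z^3$.

Take the product of the state set with $\mathbb Z_3^3$, so that each state $q$ records the residues $q_1,q_2,q_3$ of the counters. *Configurations* are all pairs $(q,n)$ with $n\in\mathbb Z^3$ and $n_c\equiv q_c\pmod 3$, whether reachable or not. We keep $\mathrm{zero}_c$-transitions only from states with $q_c=0$.

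Let $q_{\rm in}$ be the initial state and Tr the set of transitions. With a new symbol $\kappa$, put
$$R_c=\{c\}\times\mathbb Z_3,\qquad R=R_1\cup R_2\cup R_3,\qquad K=R\sqcup\mathrm{Tr}\sqcup\{\kappa\},$$
$$\rho(q)=\{(c,q_c):c=1,2,3\}.$$
For $\delta=(q,op,q')$, let $J_\delta=\{(c,q_c)\}$ if $op=\mathrm{dec}_c$, and $J_\delta=\emptyset$ otherwise.

### 4.2 The formula

We use variables $h_x$ ($x\in K$), $p_c$, $e$, $f$, $g_c$, $g$, $t_r$, $y_r$ ($r\in R$) and $s_q$. The second coordinate in $h_{(c,m)}$ is read modulo 3. For $m\in\mathbb N$, $n\in\mathbb N^3$ and $\delta=(q,op,q')$, define

$$a_{c,0}=h_{(c,0)}\wedge p_c,\qquad a_{c,m+1}=h_{(c,m+1)}\wedge\Box a_{c,m},$$

$$B_q=f\wedge\Big(g\vee\bigwedge_{r\in\rho(q)}y_r\Big),\qquad A_\delta=h_\delta\wedge(B_{q'}\vee s_{q'}),\qquad H_\delta=h_\delta\wedge\bigwedge_{r\in J_\delta}h_r,$$

$$\nu=\bigwedge_{\delta\in\mathrm{Tr}}\neg\Box(h_\kappa\wedge\neg\Box A_\delta),\qquad\Phi_n=\nu\wedge\bigwedge_c\Box a_{c,n_c}.$$

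Let $\gamma_\delta$ be $\Box a_{c,0}$ if $op=\mathrm{zero}_c$, and ⊤ otherwise. The *constraints* are the following finitely many formulas, where $r\in R_c$ in (5).

1. $e\to\neg\Box\bot\wedge\bigwedge_\delta\Box\neg h_\delta$
2. $f\to\Box e\wedge\neg\Box(h_\kappa\wedge e)$
3. $g_c\to p_c\wedge\Box a_{c,0}\wedge\bigwedge_{r\in R_c}\Box h_r$
4. $g\to g_1\wedge g_2\wedge g_3$
5. $t_r\to\Box g_c\wedge\neg\Box(h_r\wedge g_c)$
6. $y_r\to\Box(t_r\vee g)\wedge\neg\Box t_r$
7. $s_q\to\bot$ for final $q$, and for every other $q$,
$$s_q\to\Box h_\kappa\wedge\bigwedge_c\Box h_{(c,q_c+1)}\wedge\bigwedge_{\delta=(q,op,q')}\big(\gamma_\delta\to\neg\Box(H_\delta\wedge B_{q'})\big).$$

Each constraint has the form $v\to\psi_v$, where $\psi_v$ contains only the $h_x$, the $p_c$, and variables constrained in earlier items. So we can recursively define a substitution $\theta$ that fixes the $h_x$ and $p_c$ and has $\theta v=v\wedge\theta\psi_v$. It has two properties:

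- it turns every constraint into a tautology;
- in a model where the constraints hold everywhere, $\theta\psi$ and $\psi$ have the same truth set for every $\psi$.

The formula of Theorem 3 is $\theta\chi$, where
$$\chi=\neg(s_{q_{\rm in}}\wedge\Phi_{(0,0,0)}).$$

### 4.3 Halting implies provability

Write $\vdash\psi$ for $\theta\psi\in\mathrm{EC45}$. This holds for the constraints and for all theorems of EC45, and is preserved by modus ponens and congruence. We repeatedly use the following consequence of C and congruence, for $m\geq1$:

$$\text{if }\vdash X_1\wedge\dots\wedge X_m\leftrightarrow Y,\text{ then }\vdash\Box X_1\wedge\dots\wedge\Box X_m\to\Box Y.$$

Together with axiom 4, it gives
$$\vdash\Box h_{(c,m+1)}\wedge\Box a_{c,m}\to\Box a_{c,m+1}.\tag{8}$$

**Lemma 5.** If $(q,n)$ is a configuration with $n\in\mathbb N^3$, then $\vdash B_q\to\Phi_n$.

*Proof.* Since $A_\delta\wedge\neg h_\delta$ is contradictory, (1) gives $\vdash e\to\neg\Box A_\delta$. So $(h_\kappa\wedge\neg\Box A_\delta)\wedge e$ is equivalent to $h_\kappa\wedge e$, and (2) gives $\vdash f\to\nu$.

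By (3), (8) and induction, $\vdash g_c\to\Box a_{c,m}$ for all $m$. By (4), also $\vdash g\to\Box a_{c,m}$.

Let $r=(c,m\bmod3)$. It follows that $a_{c,m}\wedge g_c$ is equivalent to $h_r\wedge g_c$; for $m=0$ use $\vdash g_c\to p_c$. By (5), $\vdash t_r\to\neg\Box a_{c,m}$.

Hence $(t_r\vee g)\wedge\neg\Box a_{c,m}$ is equivalent to $t_r$. By axiom 5 and constraint (6), $y_r\wedge\neg\Box a_{c,m}$ therefore implies both $\Box t_r$ and $\neg\Box t_r$. So $\vdash y_r\to\Box a_{c,m}$, and the lemma follows. ∎

**Lemma 6.** Suppose $\delta$ leads from $(q,n)$ to $(q',n')$, with $n,n'\in\mathbb N^3$ and $q$ not final. If $\vdash\neg(s_{q'}\wedge\Phi_{n'})$, then $\vdash\neg(s_q\wedge\Phi_n)$.

*Proof.* By the hypothesis and Lemma 5, $A_\delta\wedge\Phi_{n'}$ is equivalent to $h_\delta\wedge B_{q'}$. The formula $s_q\wedge\Phi_n$ implies $\Box X$ for each of the following $X$.

- $X=A_\delta$. Otherwise axiom 5 and $\Box h_\kappa$ would give $\Box(h_\kappa\wedge\neg\Box A_\delta)$, contrary to $\nu$.
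- Each conjunct $X$ of $\nu$, by axiom 5.
- $X=\Box a_{c,n'_c}$ when $n'_c\in\{n_c,n_c+1\}$, by (7), (8) and axiom 4.
- $X=h_{(c,q_c)}\wedge\Box a_{c,n'_c}$ when $n'_c=n_c-1$, because this $X$ is $a_{c,n_c}$.

The conjunction of these $X$ is equivalent to $H_\delta\wedge B_{q'}$. So $s_q\wedge\Phi_n$ implies $\Box(H_\delta\wedge B_{q'})$. It also implies $\gamma_\delta$, since $\delta$ is enabled. This contradicts (7). ∎

If the machine halts, apply Lemma 6 backwards along a halting run, starting from $\vdash\neg s_q$ for the final state $q$. We obtain $\theta\chi\in\mathrm{EC45}$.

### 4.4 A frame

Now suppose that no final state is reachable. Let $V$ consist of the following distinct *nodes*:

- $o$, $\varepsilon$, $\tau$, and $\tau_r$ for $r\in R$;
- $z_\rho$ for every $\rho\subseteq R$;
- all configurations.

Write $Z_\rho=\{z_\sigma:\sigma\supseteq\rho\}$ and $Z=Z_\emptyset$.

A *token* is a pair $k=(c,m)\in\{1,2,3\}\times\mathbb Z$. Its residue is $\bar k=(c,m\bmod3)\in R$. Put
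$$\mathrm{tok}(z_\rho)=\{k:\bar k\in\rho\},\qquad\mathrm{tok}(q,n)=\{(c,n_c),(c,n_c+1):c=1,2,3\}.$$
For a finite set $F$ of tokens:

- $\bar F$ is its set of residues;
- $F^\pm=\{(c,m+d):(c,m)\in F,\ |d|\le1\}$;
- $L_F$ is the set of configurations and $z$-nodes $v$ with $F\subseteq\mathrm{tok}(v)$.

Note that $L_F\cap Z=Z_{\bar F}$.

The set of worlds is $W=V\times\mathcal P(K)$. For $U\subseteq V$ and $S\subseteq K$, define the *rectangle*
$$U\otimes S=U\times\{\omega\subseteq K:S\subseteq\omega\}.$$
Then $(U\otimes S)\cap(U'\otimes S')=(U\cap U')\otimes(S\cup S')$. A nonempty rectangle determines $U$ and $S$. We represent the empty rectangle as $\emptyset\otimes\emptyset$, and we identify $U\subseteq V$ with $U\otimes\emptyset$.

Call $U$ *large* if $\varepsilon,z_R\in U$. For $x\in K$, call $U\otimes S$ *$x$-marked* if $S=\{x\}$ and $U\supseteq D_x$, where

- $D_\kappa=\{o\}$;
- $D_r=\{\varepsilon\}\cup Z_{R_c}$ for $r\in R_c$;
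- $D_\delta=\{\varepsilon\}\cup Z_{\rho(q')}\cup\{\text{reachable configurations with state }q'\}$ for $\delta=(q,op,q')$.

We now define when a node *sees* a set $X\subseteq W$, and put
$$\Box X=\{v:v\text{ sees }X\}\otimes\emptyset.$$

The node $o$ sees $X$ iff $(o,\emptyset)\in X$. All other nodes see only rectangles $X=U\otimes S$, as follows.

- $\varepsilon$ sees $X$ iff $X$ is not $\kappa$-marked.
- $\tau_r$ sees $X$ iff $X$ is not $r$-marked.
- $\tau$ sees $X$ iff $X$ is not $x$-marked for any $x\in\mathrm{Tr}\cup\{\kappa\}$.

The node $z_\rho$ sees $X$ iff all of the following hold.

- **(Z1)** $X$ is not $\kappa$-marked.
- **(Z2)** If $\tau_r\in U$ for some $r\in\rho$, then $\varepsilon\in U$.
- **(Z3)** If $U$ is large, then $S\subseteq\rho$ and $Z_{\rho\cup\hat S}\subseteq U$. Here $\hat S$ is the union of those $R_c$ that meet $S$.

A configuration $w$ sees $X$ iff all of the following hold.

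- **(W1)** If $\tau\in U$, then $\varepsilon\in U$.
- **(W2)** If $U$ is large and $S\subseteq R$, then there are $G\subseteq\mathrm{tok}(w)$ and $F\subseteq\mathrm{tok}(w)\cup G^\pm$ with
$$\bar G=S,\qquad U\cap Z=Z_{\bar F},\qquad L_F\subseteq U.$$
- **(W3)** Suppose $w$ is reachable and $\delta$ leads from $w$ to $w'=(q',n')$. If $\delta\in S\subseteq\{\delta\}\cup J_\delta$ and $\{\varepsilon\}\cup Z_{\rho(q')}\subseteq U$, then $w'\in U$.

**Lemma 7.** The frame validates N and C.

*Proof.* Every node sees $W$; in (W2) take $G=F=\emptyset$.

The sets seen by $o$ are closed under intersection. Every other node sees ∅, so it suffices to consider nonempty intersections of two rectangles. If such an intersection is $x$-marked, so is one of its factors. This handles $\varepsilon$, $\tau$, $\tau_r$ and (Z1).

Conditions (Z2) and (W1) are clearly preserved. If the intersection is large, both factors are large, and (Z3) follows. For (W2), take the unions of the witnesses.

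For (W3), let $w=(q,n)$ and suppose the intersection satisfies the hypotheses. We show that $w'\in U$ for each factor $U\otimes S$. If $\delta\in S$, use (W3) for that factor.

Otherwise $S\subseteq J_\delta$ and $U$ is large, so (W2) provides $G$ and $F$. The set $G$ is empty or of the form $\{(c,n_c)\}$. Hence every $(d,m)\in F$ has $|m-n_d|\le1$. From $Z_{\rho(q')}\subseteq U$ we get $\bar F\subseteq\rho(q')$, so $m\equiv n'_d\pmod3$. Since also $|n'_d-n_d|\le1$, we have $m=n'_d$. Thus $F\subseteq\mathrm{tok}(w')$, and $w'\in L_F\subseteq U$. ∎

We record two direct consequences of the definitions.

- **(O1)** If $\varepsilon$ does not see $X$, then $X$ is $\kappa$-marked or is not a rectangle. In that case neither $\tau$ nor any $z_\rho$ sees $X$, and either all configurations see $X$ or none does.
- **(O2)** An $r$-marked rectangle is seen by every $z_\rho$ with $r\in\rho$. A $\delta$-marked rectangle is seen by every configuration.

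**Lemma 8.** The frame validates 4 and 5.

*Proof.* Fix a node $v$ and an arbitrary $X\subseteq W$. Let $Y$ be the set of nodes that agree with $v$ about whether they see $X$. We must show that $v$ sees $Y\otimes\emptyset$.

For $v=o$ this follows from $o\in Y$. The nodes $\varepsilon,\tau,\tau_r$ see every rectangle with $S=\emptyset$. For such rectangles (Z1) and (W3) are automatic. Four cases remain.

*(i) $v=z_\rho$ does not see $X$.* Suppose $\tau_r\in Y$ with $r\in\rho$. By (O2), $X$ is not $r$-marked, so it is not a rectangle, and $\varepsilon\in Y$. This gives (Z2). If $Y$ is large, then $Z\subseteq Y$ by (O1). This gives (Z3).

*(ii) $v=z_\rho$ sees $X$.* Then $\varepsilon\in Y$, which gives (Z2). If $z_R\in Y$, then $X$ satisfies (Z2) for every index set. Since (Z3) passes from $\rho$ to its supersets, $Z_\rho\subseteq Y$. This gives (Z3).

*(iii) $v$ is a configuration and does not see $X$.* By (O2), $X$ is not $\delta$-marked for any $\delta$. So $\tau\in Y$ implies $\varepsilon\in Y$, which is (W1). If $Y$ is large, then $L_\emptyset\subseteq Y$ by (O1). So (W2) holds with empty witnesses.

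*(iv) $v$ is a configuration and sees $X=U\otimes S$.* Condition (W1) for $Y$ follows from (O1). Suppose $Y$ is large. Then $z_R$ sees $X$, so $X$ satisfies (Z1), and satisfies (Z2) for every $\rho$. It also satisfies (W1), which does not depend on the configuration.

If $U$ is not large, then (Z3), (W2) and (W3) are vacuous for $X$. So $L_\emptyset\subseteq Y$, and we are done.

If $U$ is large, then $S\subseteq R$ by (Z3) for $z_R$. Take witnesses $G,F$ for (W2) at $v$, and put
$$F'=G\cup\{k\in F:\bar k\notin\hat S\}.$$
Then $F'\subseteq\mathrm{tok}(v)$, since all members of $G^\pm$ have residues in $\hat S$.

By (Z3), $z_\rho$ sees $X$ iff $S\subseteq\rho$ and $\bar F\subseteq\rho\cup\hat S$. This is equivalent to $\overline{F'}\subseteq\rho$. So $Y\cap Z=Z_{\overline{F'}}$.

Two tokens of $v$ belonging to the same counter differ by at most 1. Hence $F\subseteq F'\cup G^\pm$. So every configuration in $L_{F'}$ sees $X$, with the same witnesses $G,F$; condition (W3) is vacuous as $S\subseteq R$. Thus $L_{F'}\subseteq Y$, and the pair $\emptyset,F'$ witnesses (W2) for $Y$. ∎

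### 4.5 The countermodel

Interpret the variables by

$$h_x=V\otimes\{x\},\qquad p_c=\{\varepsilon\}\cup L_{\{(c,-1)\}},\qquad e=\{o\},\qquad f=\{\varepsilon\}\cup Z,$$

$$g_c=\{\varepsilon\}\cup Z_{R_c},\qquad g=\{\varepsilon\},\qquad t_r=\{\tau_r\},\qquad y_r=Z_{\{r\}}.$$

Let $s_q$ be the set of reachable configurations with state $q$. Then $B_q=\{\varepsilon\}\cup Z_{\rho(q)}$ and $A_\delta=D_\delta\otimes\{\delta\}$. We verify the constraints in order.

1. The world $(o,\emptyset)$ lies in each $\neg h_\delta$, and not in ∅.

2. The set $\{o\}$ is seen by $\varepsilon$ and by all $z_\rho$. The set $h_\kappa\wedge e$ is $\kappa$-marked.

3. We have $g_c\subseteq p_c$. So $a_{c,0}$ is $(c,0)$-marked, and $h_r$ is $r$-marked. These sets are seen by $\varepsilon$ and, by (O2), throughout $Z_{R_c}$.

4. This is immediate.

5. The set $g_c$ is not marked, and $h_r\wedge g_c$ is $r$-marked.

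6. The set $\{\tau_r,\varepsilon\}$ is not large and satisfies (Z1) and (Z2). The set $\{\tau_r\}$ violates (Z2) when $r\in\rho$.

7. For final $q$, the set $s_q$ is empty. Let $w=(q,n)$ be reachable. It sees $h_\kappa$. It sees $h_{(c,q_c+1)}$ with witnesses $G=\{(c,n_c+1)\}$ and $F=\emptyset$.

   Suppose $q_c=0$ and $w$ sees $a_{c,0}$. The only possible witnesses in (W2) are $G=\{(c,n_c)\}$ and $F=\{(c,n_c-1)\}$. So $L_F\subseteq L_{\{(c,-1)\}}$. The values of counter $c$ at the configurations in these two sets are $\{n_c-2,n_c-1\}$ and $\{-2,-1\}$ respectively. Hence $n_c=0$.

   Therefore, whenever $\delta=(q,op,q')$ and $\gamma_\delta$ holds at $w$, the transition $\delta$ is enabled at $w$. Then
   $$H_\delta\wedge B_{q'}=(\{\varepsilon\}\cup Z_{\rho(q')})\otimes(\{\delta\}\cup J_\delta)$$
   violates (W3), as required.

The initial configuration sees each $a_{c,0}$, with witnesses $G=\{(c,0)\}$ and $F=\{(c,-1)\}$. Each $A_\delta$ is seen by $\varepsilon$ but not by $\tau$, so $h_\kappa\wedge\neg\Box A_\delta$ violates (W1). Hence $\nu$ holds at the initial configuration.

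So $\chi$ is false at the worlds over the initial configuration. Since the constraints hold everywhere, $\theta\chi$ is false there too. By Lemmas 7 and 8, the frame validates ECN45. Together with §4.3, this proves Theorem 3. ∎

## 5. Scope

Our calculi use more structure than those of [1]. Their subformula property restricts the formulas in a derivation, but not the nesting depth of blocks, so Theorem 1 does not by itself give decision procedures. We give no calculus for EC45, and Theorem 3 does not settle the decidability of EC4 or EC5.
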